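\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{An asymptotically optimal decomposition\\ of $k$-quasi-chain graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bipartite graph is $k$-quasi-chain if, of any two vertices in the same part, one has at most $k$ neighbours that are not adjacent to the other. Alecu, Atminas, Lozin and Malyshev proved that for $k=1$ such a graph is the symmetric difference of a chain graph and a graph of maximum degree at most $2$. For general $k$, a theorem of Reed, Scott and Seymour gives the same conclusion with maximum degree at most $644k^4$. We show that the optimal bound is $\frac12k\log_2k+O(k)$, and that a decomposition achieving this estimate can be found in polynomial time. For $k=1$, our construction recovers the theorem of Alecu et al. We also prove that the largest local difference between a $k$-dominating graph and the nearest threshold graph is $\frac12k\log_2k+O(k)$, improving the previous bound of $646k^4$.
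\end{abstract}

{\it Keywords}: chain graphs; threshold graphs; near-domination; polynomial-time algorithm

\section{Introduction}

Chain graphs are the bipartite graphs in which any two vertices of the same part have nested neighbourhoods. This condition has a natural relaxation. We call a bipartite graph {\it $k$-quasi-chain} if
$$\min\{|N(u)-N(v)|,\ |N(v)-N(u)|\}\le k$$
whenever $u$ and $v$ lie in the same part. Equivalently, the graph has no induced $2K_{1,k+1}$ with both centres in one part. These classes are the building blocks in Atminas's description of graphs without star forests and related graphs \cite{stars}, and their implicit representations are studied in \cite{parameters}.

Changing at most $k/2$ adjacencies at each vertex of a chain graph produces a $k$-quasi-chain graph. This paper is about the converse. Let $d(k)$ be the least integer such that every $k$-quasi-chain graph can be turned into a chain graph with the same parts by changing at most $d(k)$ adjacencies at each vertex. Two results on this function are known.
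\begin{itemize}
\item Alecu, Atminas, Lozin and Malyshev \cite{quasi} showed that every $1$-quasi-chain graph (a {\it quasi-chain graph} in their terminology) arises from a chain graph by deleting a matching and adding a matching. Hence $d(1)\le2$. Their implicit representation and their algorithms rest on this decomposition.
\item Reed, Scott and Seymour \cite[3.1]{near}, working with $0/1$ matrices, showed that $d(k)\le644k^4$ for all $k$. As far as we know, this bound has not been improved.
\end{itemize}

We determine $d(k)$ up to a linear term. For every $k\ge1$, we prove that
$$\tfrac12k\log_2k\ <\ d(k)\ <\ \tfrac12k\log_2k+10k.$$
The lower bound appears in Section~\ref{sec:lower}. It is a simple adaptation of a binary tree example, which was designed in \cite[Section 5]{near} to show that no bound exists if the neighbourhood condition is imposed on one part only.

The upper bound is our main result, and we prove it in Section~\ref{sec:struct}. We start from an averaging argument of \cite{near} and use it to reduce the problem to that of making many short binary words monotone, with few changes in each position. The main new ingredient is a sharp inequality between the distance of a word from monotonicity and a weighted count of its inversions. This inequality is the source of the constant $\frac12$. Linear programming duality and rounding then complete the proof. For $k=1$, the same reduction gives a short proof of the decomposition theorem of \cite{quasi}.

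In Section~\ref{sec:threshold}, we pass to graphs that need not be bipartite, and replace the bound $646k^4$ in the main theorem of \cite{near} by the asymptotically optimal bound $\frac12k\log_2k+12k$. Section~\ref{sec:opt} gives an application to graph editing. Notation is collected in Section~\ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and $k$ is a positive integer. We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $[m]$ for $\{1,\ldots,m\}$. The maximum degree of a graph $H$ is $\Delta(H)$. A bipartite graph $G=(A,B,E)$ always comes with its bipartition. It is a chain graph if and only if it has no induced $2P_2$.

As in \cite{quasi}, if two graphs $G_1,G_2$ have the same vertex set, then $G_1\otimes G_2$ is the graph on that set whose edges are those belonging to exactly one of $G_1,G_2$. Given a decomposition $G=Z\otimes H$, the edges in $E(G)-E(Z)$ are {\it top} edges and those in $E(Z)-E(G)$ are {\it bottom} edges. Together they form $E(H)$.

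A {\it word} $w$ is a sequence of zeros and ones $(w_i)_{i\in I_w}$ indexed by an interval $I_w$ of integers, called its {\it positions}. An {\it inversion} of $w$ is a pair of positions $p<q$ with $w_p=0$ and $w_q=1$. A word is {\it monotone} if it has no inversions, i.e., if all its ones precede all its zeros. A {\it repair} of $w$ is a monotone word $z$ with $I_z=I_w$. It {\it changes} position $i$ if $z_i\ne w_i$. A finite family of words, with repetitions allowed, is {\it $k$-good} if every pair $p<q$ is an inversion of at most $k$ of its members.

Let $G=(A,B,E)$ be a $k$-quasi-chain graph. If $u,v$ lie in the same part and $\deg(u)\ge\deg(v)$, then $|N(v)-N(u)|\le|N(u)-N(v)|$, and so $|N(v)-N(u)|\le k$. A {\it sorted matrix} of $G$ is a biadjacency matrix whose rows (the vertices of $A$) and columns (the vertices of $B$) are listed by non-increasing degree. Thus the rows of a sorted matrix form a $k$-good family of words, and so do its columns. A {\it line} of a matrix is a row or a column.

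\section{$k$-Quasi-chain graphs and binary trees}\label{sec:lower}

We begin with the lower bound. We take the example of \cite[Section 5]{near}, replace each internal node of its tree by $k$ twins, and choose the depth small enough for the neighbourhood condition to hold in both parts.

\begin{theorem}\label{thm:lower}
For every $k$, we have $d(k)\ge\lceil k/2\rceil(\lfloor\log k\rfloor+1)>\frac12k\log k$.
\end{theorem}

\begin{proof}
Put $r=\lfloor\log k\rfloor+1$, $m=2^r$, $D=r\lceil k/2\rceil$ and $A=[m]$. Repeatedly halving $[m]$ gives a binary tree of intervals of depth $r$. For a non-leaf interval $I$ of this tree, let $I^-$ and $I^+$ be its left and right halves. The part $B$ of our graph $G$ consists of
\begin{itemize}
\item[(i)] $2D$ vertices with neighbourhood $[i]$, for each $1\le i<m$;
\item[(ii)] a set $B_I$ of $k$ vertices with neighbourhood $\{i\in A:i<\min I\}\cup I^+$, for each non-leaf interval $I$.
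\end{itemize}

Let $p<q$ be vertices of $A$. Then $N(q)-N(p)=B_I$, where $I$ is the unique interval with $p\in I^-$ and $q\in I^+$. For $u,v\in B$, the sets $N(u)-N(v)$ and $N(v)-N(u)$ are disjoint subsets of $A$, and $|A|\le2k$. Therefore $G$ is $k$-quasi-chain.

Suppose that $G=Z\otimes H$, where $Z$ is a chain graph with parts $A,B$ and $\Delta(H)<D$. Among the $2D$ vertices of type (i) with neighbourhood $[i]$, at least one is adjacent in $H$ to neither $i$ nor $i+1$. This vertex lies in $N_Z(i)-N_Z(i+1)$, which forces $N_Z(i)\supseteq N_Z(i+1)$. Consequently, the neighbourhood in $Z$ of every vertex of $B$ is an initial segment of $[m]$.

An initial segment either contains $I^-$ or is disjoint from $I^+$. Hence every vertex of $B_I$ is adjacent in $H$ to all of $I^-$ or to all of $I^+$, and so one of the two halves is complete in $H$ to at least $\lceil k/2\rceil$ vertices of $B_I$. Start at the root and always move to such a half. After $r$ steps we reach a vertex of $A$ with degree at least $D$ in $H$, a contradiction.
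\end{proof}

\section{The structure of $k$-quasi-chain graphs}\label{sec:struct}

We now show that Theorem~\ref{thm:lower} is tight up to a linear term.

\begin{theorem}\label{thm:main}
Every $k$-quasi-chain graph $G=(A,B,E)$ has a decomposition $G=Z\otimes H$, where $Z$ is a chain graph with parts $A,B$, and
$$\Delta(H)\le\tfrac12k\log k+10k-2,\qquad |E(H)|\le(4k-2)|V(G)|.$$
If $k=1$, we may require in addition that the top edges form a matching and the bottom edges form a matching. The decomposition can be computed in polynomial time, with $k$ part of the input.
\end{theorem}

Section~\ref{sec:reduction} reduces the theorem to a problem about words of length less than $4k$. We solve that problem in Sections~\ref{sec:inequality} and~\ref{sec:repair}, and finish the proof in Section~\ref{sec:proof}.

\subsection{Reduction to short words}\label{sec:reduction}

Let $M$ be a sorted matrix of $G$. We order its cells by writing $(i,j)\preceq(i',j')$ if $i\le i'$ and $j\le j'$, and define four sets of cells:
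\begin{itemize}
\item $P_1$ is the downward closure of the set of cells $(i,j)$ such that row $i$ has at least $2k$ ones in columns $j,j+1,\ldots$;
\item $P_2$ is the downward closure of the set of cells $(i,j)$ such that column $j$ has at least $2k$ ones in rows $i,i+1,\ldots$;
\item $Q_1$ is the upward closure of the set of cells $(i,j)$ such that row $i$ has at least $2k$ zeros in columns $1,\ldots,j$;
\item $Q_2$ is the upward closure of the set of cells $(i,j)$ such that column $j$ has at least $2k$ zeros in rows $1,\ldots,i$.
\end{itemize}
Transposing $M$ interchanges the indices $1$ and $2$. If a row had $2k$ ones outside $P_1$, then the leftmost of them would belong to $P_1$. This and the three symmetric observations give the following.
\begin{itemize}
\item[$(*)$] Each row has at most $2k-1$ ones outside $P_1$ and at most $2k-1$ zeros outside $Q_1$. Each column has at most $2k-1$ ones outside $P_2$ and at most $2k-1$ zeros outside $Q_2$.
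\end{itemize}
Up to small changes, the four sets and the next lemma come from the proof of \cite[3.3]{near}. We prove the version that we need.

\begin{lemma}\label{lem:disjoint}
$P_1\cap Q_2=P_2\cap Q_1=\emptyset$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to treat $P_1\cap Q_2$. If this set is non-empty, then there are cells $(i',j')\preceq(i,j)$ such that column $j'$ has at least $2k$ zeros in rows $1,\ldots,i'$, and row $i$ has at least $2k$ ones in columns $j,j+1,\ldots$. In particular, the sets
$$S=\{s\le i:M(s,j')=0\}\quad\text{and}\quad T=\{t\ge j':M(i,t)=1\}$$
have at least $2k$ elements each.

Consider the submatrix on $S\times T$. Each of its rows has at most $k$ zeros, by comparison with row $i$ of $M$. Each of its columns has at most $k$ ones, by comparison with column $j'$ of $M$. If $M(i,j')=0$, then $i\in S$, and this row of the submatrix has no zeros. Otherwise $j'\in T$, and this column of the submatrix has no ones. Counting all entries, we get $|S||T|<k|S|+k|T|$, which is impossible when $|S|,|T|\ge2k$.
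\end{proof}

Put $P=P_1\cup P_2$, $Q=Q_1\cup Q_2$, $W_1=P_1\cap Q_1$ and $W_2=P_2\cap Q_2$. By Lemma~\ref{lem:disjoint}, we have $P\cap Q=W_1\cup W_2$. Moreover, {\it no line meets both $W_1$ and $W_2$}. Indeed, two cells $\alpha\in W_1$ and $\beta\in W_2$ in one line would be comparable, but $\alpha\preceq\beta$ gives $\alpha\in P_2\cap Q_1$, and $\beta\preceq\alpha$ gives $\beta\in P_1\cap Q_2$.

Since $P_1$ is downward closed and $Q_1$ is upward closed, each column meets $W_1$ in an interval. If this interval is non-empty, we call its entries, indexed by their row numbers, a {\it vertical word}. The set $W_1$ avoids $P_2\cup Q_2$, so by $(*)$ a vertical word has length at most $4k-2$. Likewise, the rows meet $W_2$ in {\it horizontal words} of length at most $4k-2$. The vertical words form a $k$-good family, since they are parts of distinct columns of $M$. The same is true of the horizontal words.

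Given a repair of every vertical word and of every horizontal word, we define a matrix $M'$ as follows. It has ones on $P-Q$, zeros outside $P$, and the chosen repairs on $W_1\cup W_2$. Let $Z$ be the bipartite graph with matrix $M'$.

\begin{lemma}\label{lem:reduction}
For any choice of repairs, $Z$ is a chain graph. Each row contains at most $2k-1$ top edges and at most $2k-1$ bottom edges outside $W_1$. The same holds for each column outside $W_2$.
\end{lemma}

\begin{proof}
Let $\alpha\prec\beta$ be two cells of one line with $M'(\alpha)=0$ and $M'(\beta)=1$. Then $\beta\in P$, and hence $\alpha\in P$. As $M'(\alpha)=0$, we have $\alpha\in Q$, and hence $\beta\in Q$. So both cells lie in $W_1$ or both lie in $W_2$. Repairs are monotone, and therefore the two cells lie in $W_1$ if the line is a row, and in $W_2$ if it is a column.

An induced $2P_2$ in $Z$ would give a submatrix $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of $M'$. Each of these has a row reading $01$ and a column reading $01$. Their common cell would belong to the empty set $W_1\cap W_2$. Thus $Z$ is a chain graph.

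A top edge outside $W_1$ is a one of $M$ lying outside $P$ or in $W_2$. In both cases it lies outside $P_1$. A bottom edge outside $W_1$ is a zero of $M$ lying in $P-Q$ or in $W_2$, and hence outside $Q_1$. The bounds for rows now follow from $(*)$, and those for columns follow by symmetry.
\end{proof}

It remains to choose the repairs so that few vertical words are changed in any one row, and few horizontal words in any one column.

\subsection{An inequality for inversions}\label{sec:inequality}

Bounding the distance from monotonicity in terms of inversions is a familiar theme in property testing (see, e.g., \cite{spot}). We need a bound with the exact constant, and it is convenient to prove it in a continuous setting.

For disjoint sets $X,Y\subset\mathbb R$, each a finite union of bounded intervals, define
$$e(X,Y)=\iint_{x\in X,\ y\in Y,\ x<y}\frac{dx\,dy}{y-x}.$$
We ignore endpoints of intervals, and write $|X|$ for the total length of $X$. Let $\varphi(t)=t\ln t$, with $\varphi(0)=0$. If an interval $I$ of length $a$ is immediately followed by an interval $J$ of length $b$, then
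\begin{equation}\label{eq:adjacent}
e(I,J)=\int_0^a\ln\frac{t+b}{t}\,dt=\varphi(a+b)-\varphi(a)-\varphi(b).
\end{equation}
In particular, $e(X,Y)$ is always finite, and $e(I,J)=2a\ln2$ when $a=b$.

A {\it pattern} $\omega$ is a bounded real interval divided into finitely many intervals, each labelled $0$ or $1$. Its {\it runs} are the maximal intervals of positive length with a constant label. If $X$ and $Y$ are the sets of points labelled $0$ and $1$ respectively, we put
$$e(\omega)=e(X,Y),\quad F_\omega(\tau)=|X\cap(-\infty,\tau)|+|Y\cap(\tau,\infty)|,\quad\delta(\omega)=\min_\tau F_\omega(\tau).$$
Thus $\delta(\omega)$ is the least total length that has to be relabelled to make $\omega$ monotone.

\begin{lemma}\label{lem:energy}
Every pattern $\omega$ satisfies $e(\omega)\ge2\ln2\cdot\delta(\omega)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(\omega)$. We use induction on the number of runs. If there is at most one run, then $\delta=0$. Deleting an initial run of ones or a final run of zeros affects neither side of the inequality. So we may assume that the runs are $X_1,Y_1,\ldots,X_r,Y_r$, in this order, where $X_s$ has label $0$ and length $x_s$, and $Y_s$ has label $1$ and length $y_s$. The function $F_\omega$ increases on each $X_s$ and decreases on each $Y_s$. Hence
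\begin{equation}\label{eq:delta}
\delta=\min_{0\le s\le r}f_s,\qquad\text{where}\quad f_s=\sum_{t\le s}x_t+\sum_{t>s}y_t.
\end{equation}
This formula remains valid if some of the $y_s$ are allowed to vanish.

If $r=1$, then $\delta=\min\{x_1,y_1\}$. By (\ref{eq:adjacent}), the two intervals of length $\delta$ on either side of the common endpoint of $X_1$ and $Y_1$ already contribute $2\delta\ln2$ to $e(\omega)$. For $r\ge2$, we distinguish two cases.

\medskip
{\it Case 1: $f_1=\delta$.} Cut $\omega$ at the right end of $Y_1$ into a left pattern $\omega'$ and a right pattern $\omega''$. On the left part we have $F_\omega=F_{\omega'}+y_2+\cdots+y_r$, and on the right part $F_\omega=F_{\omega''}+x_1$. Since $F_\omega$ attains its minimum at the cutting point,
$$\delta(\omega')+\delta(\omega'')=(\delta-y_2-\cdots-y_r)+(\delta-x_1)=2\delta-f_1=\delta.$$
As $e(\omega)\ge e(\omega')+e(\omega'')$, the inequality follows by induction.

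\medskip
{\it Case 2: $f_1>\delta$.} Put $u^-=-y_1$ and $u^+=\min\{y_2,f_1-\delta\}$, so that $u^-<0<u^+$. For $u\in[u^-,u^+]$, let $\omega_u$ be the pattern obtained by translating $X_2$ by $u$. The lengths of $Y_1$ and $Y_2$ become $y_1+u$ and $y_2-u$, and all other runs stay in place. In (\ref{eq:delta}), this replaces $f_1$ by $f_1-u\ge\delta$ and leaves the other $f_s$ unchanged. Therefore $\delta(\omega_u)=\delta$ for all $u\in[u^-,u^+]$.

We claim that $e(\omega_u)$ is a concave function of $u$. Let $R_s$ be the interval from the right end of $X_s$ to the right end of the pattern. The points of $R_s$ with label $1$ are those outside $X_{s+1},\ldots,X_r$. Hence, with all intervals taken in $\omega_u$,
$$e(\omega_u)=\sum_se(X_s,R_s)-\sum_{s<t}e(X_s,X_t).$$
In the first sum, only the term with $s=2$ depends on $u$. It equals
$$\int_0^{x_2}\ln\frac{t+\ell-u}{t}\,dt,$$
where $\ell\ge y_2$ is the length of $R_2$ in $\omega$, and so it is concave. In the second sum, a term that depends on $u$ is an integral, over a fixed domain, of functions of the form $1/(y-x+u)$ or $1/(y-x-u)$ with positive denominators. Such a term is convex. This proves the claim.

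It follows that $e(\omega)\ge\min\{e(\omega_{u^-}),e(\omega_{u^+})\}$. The pattern $\omega_{u^-}$ has fewer runs than $\omega$. The pattern $\omega_{u^+}$ either has fewer runs than $\omega$, or has the same number of runs and falls under Case 1. Both therefore satisfy the lemma, and $e(\omega)\ge2\delta\ln2$.
\end{proof}

Equality holds for a run of zeros followed by an equally long run of ones. This is exactly how the vertices of $B_I$ are attached to $I$ in Theorem~\ref{thm:lower}.

\subsection{Repairing many words simultaneously}\label{sec:repair}

\begin{lemma}\label{lem:repair}
Let $\mathcal W$ be a $k$-good family of words with positions in $[m]$, each of length at most $h$, where $h$ is a positive integer. In polynomial time, one can choose a repair of each word so that every position is changed in at most $\frac k2(\log h+2)+h$ words.
\end{lemma}

\begin{proof}
We first allow fractional choices. Take a variable $x_{w,z}\ge0$ for every $w\in\mathcal W$ and each of the $|I_w|+1$ repairs $z$ of $w$, subject to $\sum_zx_{w,z}=1$ for every $w$. The {\it load} $L_i(x)$ of position $i$ is the sum of the $x_{w,z}$ such that $z$ changes position $i$ of $w$. Let $\lambda=\min_x\max_iL_i(x)$. This is the value of a linear program of polynomial size.

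\begin{claim}\label{claim:fractional}
$\lambda\le\frac k2(\log h+2)$.
\end{claim}

\begin{proof}
For a probability vector $\mu=(\mu_1,\ldots,\mu_m)$, let $\delta_\mu(w)$ be the least total weight of the positions changed by a repair of $w$. By the minimax theorem,
$$\lambda=\max_\mu\min_x\sum_i\mu_iL_i(x)=\max_\mu\sum_{w\in\mathcal W}\delta_\mu(w).$$
Fix $\mu$, and divide $[0,1]$ into consecutive intervals $J_1,\ldots,J_m$ of lengths $\mu_1,\ldots,\mu_m$. A word $w$ defines a pattern $\omega$, in which $J_i$ has label $w_i$ for $i\in I_w$. Since $F_\omega$ is linear on each $J_i$, we have $\delta(\omega)=\delta_\mu(w)$. Also, $e(\omega)$ is the sum of $e(J_p,J_q)$ over the inversions $p<q$ of $w$. Every inversion satisfies $q-p<h$ and occurs in at most $k$ words. So Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:sum}
2\ln2\sum_{w\in\mathcal W}\delta_\mu(w)\le k\sum_{p<q<p+h}e(J_p,J_q).
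\end{equation}

To estimate the right-hand side, we use the fact that, by convexity of $\varphi$, any non-negative numbers $a_1,\ldots,a_t$ with sum $\sigma$ satisfy
\begin{equation}\label{eq:entropy}
\varphi(\sigma)-\varphi(a_1)-\cdots-\varphi(a_t)\le\sigma\ln t.
\end{equation}
Split $[m]$ into consecutive blocks $C_1,C_2,\ldots$ of $h$ positions each, the last block being possibly shorter. Let $\sigma_s$ be the total weight of $C_s$. Each pair $p,q$ in (\ref{eq:sum}) lies in one block or in two consecutive blocks.

For the pairs inside $C_s$, apply (\ref{eq:adjacent}) to each $J_q$ with $q\in C_s$ and the union of the earlier intervals of the block. The resulting sum telescopes, and (\ref{eq:entropy}) gives
$$\sum_{p,q\in C_s,\ p<q}e(J_p,J_q)=\varphi(\sigma_s)-\sum_{i\in C_s}\varphi(\mu_i)\le\sigma_s\ln h.$$
By (\ref{eq:adjacent}) and (\ref{eq:entropy}) again, the pairs with $p\in C_s$ and $q\in C_{s+1}$ contribute at most $(\sigma_s+\sigma_{s+1})\ln2$ in total. Since $\sum_s\sigma_s=1$, the right-hand side of (\ref{eq:sum}) is at most $k(\ln h+2\ln2)$. Dividing by $2\ln2$ proves the claim.
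\end{proof}

We now round the fractional solution by the standard counting method of Beck and Fiala \cite{BF}, applied to vertices of a polytope as in \cite{LST}. The repairs are chosen one word at a time. Let $\mathcal U$ be the family of words that are still undecided. Call a position {\it crowded} if it belongs to $I_w$ for more than $h$ words $w\in\mathcal U$. We maintain a fractional solution that agrees with the choices made so far and has load at most $\lambda$ at every crowded position. Initially, we take an optimal solution of the linear program.

Suppose that $\mathcal U\ne\emptyset$. Each word has at most $h$ positions, so the number $c$ of crowded positions is less than $|\mathcal U|$. The solutions with the required properties form a non-empty polytope in the variables of the undecided words. Apart from non-negativity, this polytope is defined by $|\mathcal U|$ equations and $c$ inequalities. We move to one of its vertices. A vertex has at most $|\mathcal U|+c<2|\mathcal U|$ non-zero coordinates. Hence some $w\in\mathcal U$ has just one non-zero variable $x_{w,z}$, which must equal $1$. We choose the repair $z$ for $w$ and remove $w$ from $\mathcal U$. No new crowded position appears, so the process continues until $\mathcal U$ is empty.

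Consider the first moment at which a position $i$ is not crowded. The current solution still has load at most $\lambda$ at $i$, so at most $\lambda$ of the repairs already chosen change $i$. At most $h$ undecided words contain $i$. Thus $i$ is changed in at most $\lambda+h$ words altogether. The procedure solves $|\mathcal W|+1$ linear programs of polynomial size, and the lemma follows from Claim~\ref{claim:fractional}.
\end{proof}

\subsection{Proof of the decomposition theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:repair} with $h=4k$ to the vertical words and, separately, to the horizontal words. Let $Z$ be the resulting chain graph from Lemma~\ref{lem:reduction}, and put $H=G\otimes Z$. A row contains at most $4k-2$ edges of $H$ outside $W_1$, and at most
$$\tfrac k2(\log(4k)+2)+4k=\tfrac12k\log k+6k$$
edges of $H$ inside $W_1$. The same count applies to columns, with $W_2$ in place of $W_1$. This gives the bound on $\Delta(H)$.

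To count the edges of $H$, assign an edge to its row if it lies outside $W_1$. Otherwise it lies outside $W_2$, and we assign it to its column. Whatever the repairs are, each line receives at most $4k-2$ edges. Hence $|E(H)|\le(4k-2)|V(G)|$.

\medskip
For $k=1$, we choose the repairs directly instead. Vertical words now have length at most $2$, and we leave the monotone ones unchanged. Any other vertical word reads $01$, say in rows $p,p+1$ of column $j$. Since $k=1$, no other column of $M$ reads $01$ in these two rows.

Suppose that row $p$ has a zero $(p,s)\notin Q$ and that row $p+1$ has a one $(p+1,t)\notin P$. Since $(p,j)\in Q$ and $(p+1,j)\in P$, we have $s<j<t$. By the uniqueness of $j$, we have $M(p+1,s)=0$ and $M(p,t)=1$. Then $s<t$ is an inversion of both rows, which is impossible.

So we can proceed as follows. If row $p$ has no zero outside $Q$, we repair the word to $11$, creating a bottom edge in row $p$. Otherwise row $p+1$ has no one outside $P$, and we repair the word to $00$, creating a top edge in row $p+1$. Horizontal words are treated symmetrically.

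Consider a row that meets $W_1$. It avoids $W_2$, so its bottom edges outside $W_1$ are zeros outside $Q$. Inside $W_1$ it receives at most one bottom edge, and only if it has no zero outside $Q$. Together with Lemma~\ref{lem:reduction}, this shows that the row contains at most one bottom edge. In the same way, it contains at most one top edge. For rows avoiding $W_1$, Lemma~\ref{lem:reduction} gives these bounds immediately. The argument for columns is symmetric, so the top edges and the bottom edges form two matchings.

Finally, the sets $P_1,P_2,Q_1,Q_2$ can be computed from their definitions, and so the whole construction takes polynomial time.
\end{proof}

\section{Near-domination and threshold graphs}\label{sec:threshold}

Following \cite{near}, we say that a vertex $u$ of an arbitrary graph {\it $k$-dominates} a vertex $v$ if at most $k$ vertices other than $u,v$ are adjacent to $v$ but not to $u$. A graph is {\it $k$-dominating} if in each pair of its vertices one $k$-dominates the other. With $k=0$, this defines the {\it threshold graphs}, which are exactly the graphs obtained from chain graphs by turning one part into a clique \cite[Section 2]{near}.

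The {\it local difference} between graphs $G$ and $T$ on the same vertex set is $\Delta(G\otimes T)$. Let $d^*(k)$ be the least integer such that every $k$-dominating graph is within local difference $d^*(k)$ of a threshold graph. The main theorem of \cite{near} states that $d^*(k)\le646k^4$.

\begin{theorem}\label{thm:threshold}
For every $k$, we have $\frac12k\log k<d^*(k)<\frac12k\log k+12k$. A threshold graph satisfying the upper bound can be found in polynomial time.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:lower} and~\ref{thm:main}, the bounds follow once we show that $d(k)\le d^*(k)\le d(k)+2k+1$.

Take a $k$-quasi-chain graph with parts $A,B$ and turn $A$ into a clique. The new graph is $k$-dominating, since every vertex of $A$ now $0$-dominates every vertex of $B$. In any threshold graph on $A\cup B$, the edges between $A$ and $B$ form a chain graph. Hence $d(k)\le d^*(k)$.

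For the second inequality, we use a variant of the reduction in \cite[4.2]{near}. Let $G$ be $k$-dominating, with vertices $v_1,\ldots,v_n$ listed by non-increasing degree. Then each vertex $k$-dominates all later ones. Let $s$ be the largest index such that the complement of the graph induced by $A=\{v_1,\ldots,v_s\}$ has maximum degree at most $2k$, and put $B=V(G)-A$.

We claim that $\Delta(G[B])\le2k+1$. Otherwise, some $v\in B$ has a set $T$ of $2k+1$ neighbours in $B-\{v_{s+1}\}$. By the choice of $s$, some $u\in A\cup\{v_{s+1}\}$ has a set $S$ of $2k+1$ non-neighbours in $(A\cup\{v_{s+1}\})-\{u\}$. Each vertex of $S$ equals $v$ or precedes it, and so has at most $k$ non-neighbours in $T$. Each vertex of $T$ comes after $u$, and so has at most $k$ neighbours in $S$. Counting the pairs in $S\times T$ gives $(2k+1)^2\le2k(2k+1)$, a contradiction.

We can therefore make $A$ a clique and $B$ an independent set with at most $2k+1$ changes at each vertex. The edges between $A$ and $B$ form a $k$-quasi-chain graph, and turning it into a chain graph produces a threshold graph. Using Theorem~\ref{thm:main} for this last step gives a polynomial-time algorithm.
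\end{proof}

\section{Optimisation of the local difference}\label{sec:opt}

Our running times are polynomial even when $k$ is large, so the decompositions can be applied to arbitrary graphs. This yields an approximation algorithm for editing a graph with as few changes per vertex as possible.

\begin{corollary}
Given a bipartite graph $G$, one can find in polynomial time a chain graph with the same parts at local difference at most $D(\log D+21)$ from $G$, whenever the least possible local difference is $D\ge1$. The same holds for arbitrary graphs and threshold graphs, with the bound $D(\log D+25)$.
\end{corollary}

\begin{proof}
Let $Z$ be an optimal chain graph. If $N_Z(u)\subseteq N_Z(v)$, then each vertex of $N_G(u)-N_G(v)$ is adjacent to $u$ or $v$ in $G\otimes Z$. Thus $G$ is $2D$-quasi-chain. Compute the least $k\ge1$ for which $G$ is $k$-quasi-chain, and apply Theorem~\ref{thm:main}. As $k\le2D$, the local difference is at most $D\log(2D)+20D$. Similarly, a graph at local difference $D$ from a threshold graph is $2D$-dominating, as observed in \cite{near}, and Theorem~\ref{thm:threshold} applies.
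\end{proof}

\section{Conclusion}

We have shown that $\frac12k\log k+O(k)$ changes per vertex are sufficient, and in the worst case necessary, to turn a $k$-quasi-chain graph into a chain graph, or a $k$-dominating graph into a threshold graph. We have not optimised the linear term, and its true behaviour is open. A second question, suggested by the two matchings in the case $k=1$, is to find the least $t(k)$ such that every $k$-quasi-chain graph has a decomposition with at most $t(k)$ top edges and at most $t(k)$ bottom edges at each vertex. Since $d(k)/2\le t(k)\le d(k)$, our results give $t(k)=\Theta(k\log k)$. Is it true that $t(k)=(\frac14+o(1))k\log k$?

\end{document}
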